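\documentclass{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newenvironment{definition}{\begin{defn}\rm}{\end{defn}}
\newenvironment{remark}{\begin{rmk}\rm}{\end{rmk}}

\newcommand{\CA}{\mathcal{A}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\bp}{\noindent\textsc{Proof: }}
\newcommand{\eop}{\nopagebreak\hspace*{\fill}$\diamond$\medskip}

\title{About the uniqueness of the Kontsevich integral:\\ a proof by doubling braids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Lescop's theorem that, on framed links, every good
monoidal functor is obtained from the Kontsevich integral by substituting a
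two-leg element for each chord. The proof compares the double of a braid with two
copies of that braid placed side by side. It uses no pentagon or hexagon equation,
no cohomology computation and no Poincar\'e--Birkhoff--Witt isomorphism. The Le and
Murakami uniqueness theorem for links, on whose proof the original argument
depends, comes out as a special case.
\end{abstract}

\begin{flushleft}
\small A.M.S. subject classification: 57K16, 57K10, 17B37.
\end{flushleft}

\section{Introduction}

The Kontsevich integral $Z^K$ and the Poirier limit of the perturbative
Chern--Simons series behave in the same way under the natural operations on
tangles. Lescop \cite[Theorem 1.3]{les} showed that this behaviour determines a link
invariant up to a substitution on chords, and that the substitution can be read
from the effect of a framing change.

Her proof, to which the later accounts \cite{les2,les3} refer, has two parts. The
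first shows that the framing factor has two legs. It goes through the duplication
of extrema, the belt trick, two computations of a framed unknot and the
Poincar\'e--Birkhoff--Witt isomorphism. The second follows Le and Murakami
\cite[Theorem 8]{lm} and Drinfeld \cite{dr}. It linearizes the pentagon and hexagon
equations, and then quotes a cohomology vanishing theorem
\cite[Proposition 3]{lm} to obtain a twist. (See \cite{sw} for a concise reduction
of such vanishing theorems to the Koszul and Harrison cohomology of polynomial
coalgebras.)

In this article, we replace both parts by two observations on the lowest degree
difference $D$ between two functors on braids. Let $N$ be the operator that
duplicates each strand of a diagram and joins the two copies end to end. A doubled
crossing consists of four crossings. Hence the jump $\gamma$ of $D$ at a crossing
change satisfies $N\gamma=4\gamma$, and so has two legs. Up to crossing changes, a
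doubled braid differs from two separate copies of the braid only at its ends. Hence,
once $\gamma$ is removed, $(N-2)D$ is a difference of two boundary terms, and
dividing by $N-2$ gives a formula for the twist.

This argument occupies Section~\ref{secadd}. Sections~\ref{secdef} to~\ref{secadams}
contain definitions and elementary lemmas that are essentially known. Twisting degree
by degree is the method of \cite{dr,lm}. The operator $N$ is the Adams operation of
\cite{bn}. Its eigenvalue $4$ is already used to detect two legs in \cite{les}, where
the idea is credited to Bar-Natan, Le and Thurston \cite{blt}. Our second
observation is modelled on the homotopy between multiplication by $2$ and the map
induced by $x\mapsto 2x$, which Clausen and Scholze use on the Breen--Deligne
resolution \cite[Lecture IV]{sch}, and Commelin on Mac Lane's cubical construction.
No result on these complexes is needed.

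\begin{definition}\label{defpsi}
A \emph{two-leg element} is an element $\beta\in\CA(S^1)$ that is, in each degree, a
combination of diagrams with two univalent vertices. Erase the circle from these
diagrams and average over the two orders of their legs. The endomorphism
$\Psi(\beta)$ of $\CA(M)$ substitutes the resulting series for every chord of a chord
diagram. (See Lemma~\ref{lempsi}.)
\end{definition}

\begin{definition}\label{defgood}
A monoidal functor $Z$ from framed q-tangles to $\CA$ is \emph{admissible} if
\begin{enumerate}
\item its degree zero part is always $1$,
\item it commutes with the deletion of components,
\item it commutes with the duplication of components without horizontal tangents,
\item it is unchanged by the half-turn $r_v$ about the vertical axis.
\end{enumerate}
Let $\cap$ be the arc with one maximum, and let $\cap_+$ be the arc of writhe $1$
obtained by placing a crossing below it. Orient both from their left end to their
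right end. Define $a^Z\in\CA(S^1)$ by $a^Z_0=0$ and $Z(\cap_+)=\exp(a^Z)Z(\cap)$. An
admissible functor is \emph{good} if, in addition,
\begin{enumerate}
\setcounter{enumi}{4}
\item $Z\circ s_h=\sigma_h\circ Z$ and $Z\circ s_v=\sigma_v\circ Z$ on framed knots,
where $s_h$ and $s_v$ are the reflections in the horizontal plane and in the
blackboard plane, $\sigma_h$ multiplies the degree $d$ part by $(-1)^d$, and
$\sigma_v$ is $\sigma_h$ followed by the conjugation of coefficients,
\item $a^Z_1\neq 0$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{mainth}
Let $Z$ be an admissible functor. Then $a^Z$ is a two-leg element, and
$$Z(L)=\Psi(2a^Z)(Z^K(L))$$
for every framed link $L$. If $Z$ is good, then moreover $a^Z_{2i}=0$ and
$a^Z_{2i+1}$ is a real combination of diagrams, for every $i$.
\end{theorem}

For good functors, this is Lescop's theorem. When $a^Z=a^{Z^K}$, the substitution is
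the identity, and we get the Le and Murakami theorem for links. Poirier \cite{po}
proved that his limit $Z^{\ell}$ is good, and that $a^{Z^{\ell}}$ is the anomaly
$\alpha$ (in his normalization). So we also recover the following statement.

\begin{corollary}[Lescop]
The anomaly has two legs, and $Z^{\ell}=\Psi(2\alpha)\circ Z^K$ on framed links.
\end{corollary}

\section{Definitions on diagrams and q-tangles}\label{secdef}

Our conventions are those of \cite{les}. A \emph{diagram} on a compact one-manifold
$M$ is a finite uni-trivalent graph whose univalent vertices, or \emph{legs}, are
distinct interior points of $M$, up to isotopy. Each component of the graph has a
leg, each trivalent vertex carries a cyclic order, and each leg carries a local
orientation of $M$. The \emph{degree} is half the number of vertices. The complex
span of the degree $n$ diagrams modulo the relations AS, IHX and STU is $\CA_n(M)$,
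and $\CA(M)=\prod_n\CA_n(M)$. Here AS includes the change of sign under the reversal
of a local orientation. The one-chord diagram on $S^1$ is denoted by $\theta$, and
$I=[0,1]$.

A (framed) \emph{q-tangle} $T:u\to v$ is an unoriented tangle whose horizontal
tangents are parallel to the blackboard plane, up to isotopy among such tangles,
whose bottom and top endpoints are parenthesized into non-associative words $u$ and
$v$. The product $T_1T_2$ puts $T_2$ above $T_1$, and
$T_1\otimes T_2:u_1u_2\to v_1v_2$ puts $T_2$ to the right of $T_1$. A \emph{monoidal
functor} assigns to each $T$ an element $Z(T)\in\CA(M)$, where $M$ is the
one-manifold underlying $T$, and preserves both products.

\emph{Duplication} replaces a component by two copies that are parallel in the
blackboard projection, and each of its endpoints by a parenthesized pair. On diagrams,
it sums over all the lifts of the legs. \emph{Deletion} erases a component. On
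diagrams, it kills those with a leg on this component.

We take the following standard facts for granted, and nothing else.
\begin{description}
\item[(A)] $\CA_n(M)$ is presented by the chord diagrams modulo AS and the four-term
relation 4T. See \cite[Theorem 6]{bn}, and \cite[Section 3]{hm} for a general $M$.
\item[(B)] Closing the interval identifies the commutative algebra $\CA(I)$ with
$\CA(S^1)$. Inserting an element of $\CA(I)$ on an oriented component of $M$ gives a
result that is independent of the insertion point \cite[Section 3]{bn}.
\item[(K)] The Kontsevich integral extends to an admissible functor $Z^K$. Its value on
the positive or negative crossing $\tau_{\pm}$ is $\exp(\pm t/2)$, where $t$ is the
chord between the two strands. If $U_k$ is an unknot with framing $k$, with either
orientation, then $Z^K(U_k)=\exp(k\theta/2)Z^K(U_0)$. See \cite{lm,les0}.
\end{description}

A \emph{braid} is a q-tangle without horizontal tangents. We orient its strands
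upwards and name them by the elements of a finite set $X$. Its bottom and top words
then contain each letter of $X$ once, and a functor maps it into the algebra
$\CP(X)=\CA(X\times I)$. Duplicating the strand $x$ into $x$ and $x'$ is denoted by
$\Delta_x$.

To \emph{spread} a leg over a word $u$ is to sum over its attachments to the strands of
$u$, at a fixed height and with the upward local orientation. For
$p\in\CP(\{x,y\})$ and for words $u,v$ with no common letter, $p^{u,v}$ is obtained
from $p$ by spreading each leg of $x$ over $u$ and each leg of $y$ over $v$. Any other
strands stay empty. For example, $p^{xx',y}=\Delta_xp$, and $p^{x,\emptyset}$ is $p$
with $y$ deleted. We call $p$ \emph{symmetric} if $p^{y,x}=p$. The same notation
applies to more than two strands.

\begin{lemma}\label{lemslide}
Suppose that a diagram on the manifold underlying a q-tangle $u\to v$ is part of a
larger diagram. A leg that is spread over $u$ just below this part may instead be
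spread over $v$ just above it.
\end{lemma}
\bp
We may assume that the part is a chord diagram. Draw it as a stack of slices, each of
which contains one crossing, one extremum or one horizontal chord. The spread leg
passes a crossing trivially, an extremum by AS, and a chord by 4T.
\eop

A \emph{thick chord} is a symmetric element $c\in\CP(\{x,y\})$ that is a series of
diagrams with exactly one leg on each strand. Let $\Psi_c$ substitute $c$ for every
chord of a chord diagram.

\begin{lemma}\label{lempsi}
The map $\Psi_c$ is well defined on $\CA(M)$, and $\Psi_c\circ Z^K$ is admissible. The
element $\beta=\Psi_c(\theta)$ has two legs, it determines $c$, and
$\Psi(\beta)=\Psi_c$.
\end{lemma}
\bp
The substitution turns the 4T relation $[t^{x,y},t^{x,z}+t^{y,z}]=0$ into
$[c^{x,y},c^{xy,z}]=0$, which holds by Lemma~\ref{lemslide}. It preserves products.
Since $c$ has one leg at each end, it also respects AS, duplication and deletion.
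Finally $\Delta_x\beta-\beta^x-\beta^{x'}=2c^{x,x'}$, and $c$ is the symmetric series
that Definition~\ref{defpsi} extracts from $\beta$.
\eop

\section{Two classical properties of admissible functors}

Both lemmas of this section are known; compare \cite[Theorem 7]{lm} and
\cite[Sections 4 and 8]{les}.

\begin{definition}
A \emph{twist} is a symmetric element $F\in\CP(\{x,y\})$ such that
$F^{x,\emptyset}=1$. Set $F(w)=1$ if the word $w$ has at most one letter, and
\begin{equation}\label{eqF}
F(uv)=F^{u,v}\,\bigl(F(u)\otimes F(v)\bigr).
\end{equation}
This formula remains true when $u$ or $v$ is empty. For a q-tangle $T:u\to v$, set
$Z^F(T)=F(u)^{-1}Z(T)F(v)$.
\end{definition}

\begin{lemma}\label{lemtwist}
If $Z$ is admissible, then so is $Z^F$, and $Z^F=Z$ on links.
\end{lemma}
\bp
Clearly $Z^F$ preserves stacking, has degree zero part $1$, and equals $Z$ on links.
It is monoidal because, by Lemma~\ref{lemslide},
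$$F^{u_1,u_2}\bigl(Z(T_1)\otimes Z(T_2)\bigr)=\bigl(Z(T_1)\otimes Z(T_2)\bigr)F^{v_1,v_2}.$$
By induction from (\ref{eqF}), $F(w)$ commutes with the deletion of a letter, it is
unchanged when $w$ is written backwards, and it becomes $(\Delta_xF(w))F^{x,x'}$ when
$x$ is replaced by $(xx')$. The first two properties give Conditions 2 and 4. By the
third, the value of $Z^F$ on $T$ with the strand $x$ duplicated is
$(F^{x,x'})^{-1}\bigl(\Delta_xZ^F(T)\bigr)F^{x,x'}$. In the middle factor, every leg on
$x$ or $x'$ is spread over $xx'$. So the outer factors cancel by
Lemma~\ref{lemslide}.
\eop

\begin{lemma}\label{lembraid}
If two admissible functors $Z$ and $Y$ agree on braids, then they agree on every
q-tangle in which each component has as many maxima as minima. In particular, they
agree on links.
\end{lemma}
\bp
Write $Z(\cap)=pY(\cap)$ and $Z(\cup)=qY(\cup)$, with $p,q\in\CA(I)$. By Condition 4,
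$p$ and $q$ are invariant under the reversal of $I$, so they can be inserted on an
unoriented component. Any q-tangle $T$ is built from braids, $\cap$ and $\cup$ by the
two products. By (B), $Z(T)$ is therefore $Y(T)$ with $p^iq^j$ inserted on each
component that has $i$ maxima and $j$ minima. A vertical strand is a braid, and it can
be drawn with one maximum and one minimum. Hence $pq=1$.
\eop

\section{The operator $N$}\label{secadams}

Let $X'=\{x' : x\in X\}$ be a copy of $X$. Let $\Delta:\CP(X)\to\CP(X\sqcup X')$
duplicate all the strands, and let $\mu:\CP(X\sqcup X')\to\CP(X)$ glue each strand
$x'$ on top of the strand $x$. Set $N=\mu\circ\Delta$. Thus $N$ sums over all the ways
of sending each leg to the lower or the upper half of its strand. Choosing a half and
choosing a strand for a leg can be done in either order, so
\begin{equation}\label{eqN}
N(p^{u,v})=(Np)^{u,v}.
\end{equation}

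\begin{lemma}\label{lemN}
Let $n\geq1$. Then $N-2$ is invertible on $\CP_n(X)$, and every element of the kernel of
$N-4$ is a combination of diagrams with two legs.
\end{lemma}
\bp
Let $E_k\subset\CP_n(X)$ be spanned by the diagrams with at most $k$ legs, so that
$E_{2n}=\CP_n(X)$. By STU, reordering the legs along the strands does not change a
$k$-leg diagram modulo $E_{k-1}$. Hence $N$ acts on $E_k/E_{k-1}$ as multiplication by
$2^k$, and both assertions follow if $E_1=0$. Now STU writes a one-leg diagram as the
difference of two diagrams on a single strand that have two legs and differ only by
their order. These become equal when the strand is closed, so they are equal by (B).
\eop

\section{Additive invariants of braids}\label{secadd}

\begin{definition}
An \emph{additive invariant} of degree $n\geq1$ assigns to each braid $T$ a degree $n$
element $D(T)$ on its strands, commutes with duplication and deletion, is invariant
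under $r_v$, and satisfies
$$D(T_1T_2)=D(T_1)+D(T_2),\qquad D(T_1\otimes T_2)=D(T_1)+D(T_2).$$
In the second formula, each term is extended by empty strands.
\end{definition}

If two admissible functors agree on braids in degrees less than $n$, then the degree $n$
part of their difference is an additive invariant. Indeed, their degree zero parts are
$1$, and the products of two terms of positive degree cancel in the difference.
Likewise, $Z^K_1$ is an additive invariant of degree $1$.

For $f\in\CP(\{x,y\})$, define the linear version $f[w]$ of (\ref{eqF}) by $f[w]=0$ if
$w$ has at most one letter, and $f[uv]=f^{u,v}+f[u]+f[v]$ for nonempty words $u$ and $v$.

\begin{proposition}\label{propadd}
Let $D$ be an additive invariant of degree $n$. There are a thick chord $\gamma$ and a
symmetric element $f$ with $f^{x,\emptyset}=0$, both of degree $n$, such that
$$D(T)=\Psi_{\gamma}(Z^K_1(T))+f[v]-f[u]$$
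for every braid $T:u\to v$.
\end{proposition}

\bp
\emph{Doubling a crossing.} Set $\gamma=D(\tau_+)-D(\tau_-)$, where
$\tau_{\pm}:xy\to yx$ are the two crossings. The half-turn $r_v$ preserves each of them
and exchanges its strands, so $\gamma$ is symmetric. They become equal when a strand is
deleted, so $\gamma^{x,\emptyset}=\gamma^{\emptyset,y}=0$.

Suppose that two braids $T_+$ and $T_-$ differ only by the sign of one crossing, between
the strands $i$ and $j$. Then $T_{\pm}=AS_{\pm}B$, where $A$ and $B$ are braids and
$S_{\pm}$ is an iterated tensor product of $\tau_{\pm}$ with vertical strands. Therefore
\begin{equation}\label{eqjump}
D(T_+)-D(T_-)=\gamma^{i,j}.
\end{equation}
Duplicate both strands of $\tau_+$ and of $\tau_-$. The resulting braids differ by four
crossing changes, so
$$\Delta\gamma=\gamma^{x,y}+\gamma^{x,y'}+\gamma^{x',y}+\gamma^{x',y'}.$$
Applying $\mu$ gives $N\gamma=4\gamma$. By Lemma~\ref{lemN}, $\gamma$ is a combination of
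diagrams with two legs. Those with both legs on $x$ add up to $\gamma^{x,\emptyset}=0$,
and similarly for $y$. Thus $\gamma$ is a thick chord.

Now $\Psi_{\gamma}\circ Z^K_1$ is an additive invariant of degree $n$, and its values on
$\tau_+$ and $\tau_-$ differ by $\Psi_{\gamma}(t)=\gamma$. After subtracting it from $D$,
we may assume that $\gamma=0$.

\medskip
\noindent\emph{Doubling a braid.} Any two words $u$ and $v$ on the same set of letters are
joined by a braid, which is unique up to crossing changes. By (\ref{eqjump}), the value of
$D$ on it depends only on $u$ and $v$. Call it $D(u,v)$. Then
$D(u,v)+D(v,w)=D(u,w)$, and so $D(u,u)=0$.

Let $w'$ and $\hat w$ be obtained from a word $w$ by replacing each letter $x$ by $x'$
and by $(xx')$, respectively. Set
$$g(w)=\mu\,D(ww',\hat w).$$
Compute $\mu\,D(uu',\hat v)$ along the two paths in the square
$$\begin{array}{ccc}
vv'&\longrightarrow&\hat v\\
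\uparrow&&\uparrow\\
uu'&\longrightarrow&\hat u
\end{array}$$
The left side consists of two copies of a braid $u\to v$ next to each other, and
contributes $2D(u,v)$. The right side is the double of this braid, and contributes
$ND(u,v)$. Thus $g(u)+ND(u,v)=2D(u,v)+g(v)$, that is,
\begin{equation}\label{eqkey}
(N-2)\,D(u,v)=g(v)-g(u).
\end{equation}

To compute $g$, let $m=D\bigl((xy)(x'y'),(xx')(yy')\bigr)$, and let $h=\mu m=g(xy)$. For
nonempty words $u$ and $v$ with no common letter, follow the path
$$(uv)(u'v')\longrightarrow(uu')(vv')\longrightarrow\hat u\hat v.$$
The first arrow is obtained from the braid that defines $m$ by repeated duplication. So its
value is $m$ with the legs of $x,y,x',y'$ spread over $u,v,u',v'$, and $\mu$ maps this value
to $h^{u,v}$. The second arrow is a tensor product. Hence $g(uv)=h^{u,v}+g(u)+g(v)$. Since
$g(x)=\mu\,D(xx',xx')=0$, we get $g(w)=h[w]$ for every $w$. Set
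$$f=(N-2)^{-1}h.$$
By (\ref{eqN}), $g(w)=(N-2)f[w]$. Since $N-2$ is invertible, (\ref{eqkey}) becomes
$$D(u,v)=f[v]-f[u].$$

It remains to check the two conditions on $f$. Deleting $y$ and $y'$ from $m$ gives
$D(xx',xx')=0$. So $h^{x,\emptyset}=0$, and $f^{x,\emptyset}=0$ by (\ref{eqN}). Invariance
under $r_v$ gives $D(xy,yx)=D(yx,xy)$, which reads $f^{y,x}-f=f-f^{y,x}$. So $f$ is
symmetric.
\eop

\section{Proof of the theorem}

Let $Z$ be admissible. For a thick chord $c$ and a twist $F$, the functor
$$Y_{c,F}=(\Psi_c\circ Z^K)^F$$
is admissible by Lemmas~\ref{lempsi} and~\ref{lemtwist}. We construct $c$ and $F$ degree
by degree so that $Z=Y_{c,F}$ on braids. In degree zero, $c=0$ and $F=1$ will do.

Let $n\geq1$, and assume that $Z$ and $Y_{c,F}$ agree on braids in degrees less than $n$.
Apply Proposition~\ref{propadd} to the degree $n$ part $D$ of $Z-Y_{c,F}$. Then $c+\gamma$
is a thick chord and $F+f$ is a twist. Modulo degrees greater than $n$, adding $\gamma$ to
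$c$ only affects the images of the one-chord diagrams, and adding $f$ to $F$ adds $f[w]$ to
$F(w)$. So, modulo these degrees, for every braid $T:u\to v$,
$$Y_{c+\gamma,F+f}(T)\equiv Y_{c,F}(T)+\Psi_{\gamma}(Z^K_1(T))+f[v]-f[u]
=Y_{c,F}(T)+D(T)\equiv Z(T).$$
This step changes $c$ and $F$ in degree $n$ only. The process therefore converges to a pair
$(c,F)$ such that $Z=Y_{c,F}$ on braids. By Lemmas~\ref{lembraid} and~\ref{lemtwist},
\begin{equation}\label{eqlink}
Z(L)=\Psi_c(Z^K(L))\quad\mbox{for every framed link }L.
\end{equation}

Set $\beta=\Psi_c(\theta)$. By (K) and (\ref{eqlink}),
\begin{equation}\label{equnknot}
Z(U_k)=\exp(k\beta/2)\,Z(U_0),
\end{equation}
where $Z(U_0)$ is invertible. On the other hand, closing $\cap_+$ and $\cap$ with a minimum
gives $Z(U_1)=\exp(a^Z)Z(U_0)$. Hence $2a^Z=\beta$. By Lemma~\ref{lempsi}, $a^Z$ is a two-leg
element and $\Psi(2a^Z)=\Psi_c$, so (\ref{eqlink}) is the formula of the theorem.

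Finally, assume Condition 5, and let $\sigma$ be one of the ring automorphisms $\sigma_h$ and
$\sigma_v$. Both reflections turn $U_k$ into $U_{-k}$, so $\sigma(Z(U_k))=Z(U_{-k})$. For
$k=0$ and $k=1$, this and (\ref{equnknot}) give $\sigma(a^Z)=-a^Z$. With $\sigma=\sigma_h$, we
see that the even degree parts of $a^Z$ vanish. With $\sigma=\sigma_v$, we see that its odd
degree parts are real.
\eop

\begin{remark}
By Lemma~\ref{lembraid}, we have in fact proved that $Z=(\Psi(2a^Z)\circ Z^K)^F$ on all the
q-tangles in which each component has as many maxima as minima. This is the refinement that
ends Section 8 of \cite{les}. Condition 6 was never used.
\end{remark}

\end{document}
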